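\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\f}[1]{\mathfrak{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Gh}{\Gamma^{hol}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\title[Unitarizations of equivariant vector bundles]{Unitarizations of equivariant holomorphic vector bundles over bounded homogeneous domains}
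\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We classify the invariant Hilbert spaces of holomorphic sections of every equivariant holomorphic vector bundle over a bounded homogeneous domain, for every connected Lie group acting transitively, and we decide which of them are equivalent. The main result is a multiplicity formula in terms of linear algebra in one fiber. For line bundles and algebraic groups it recovers a theorem of Arashi. As applications, we show that Arashi's equivalence criterion fails in every rank greater than one, and we treat all bundles over a five-dimensional non-symmetric domain.
\end{abstract}
\maketitle

\section{Introduction}
Holomorphic sections of homogeneous bundles are one of the main sources of unitary representations. Line bundles supply only a part of them: already most unitary highest weight representations of a Hermitian Lie group require bundles of higher rank over the symmetric domain. We study bundles of arbitrary finite rank over an arbitrary bounded homogeneous domain $\D$. Let $G$ be a connected Lie group acting transitively on $\D$ by holomorphic automorphisms, let $K$ be the stabilizer of a point $p$, and let $\V$ be a $G$-equivariant holomorphic vector bundle with fiber $V$ at $p$. Then $G$ acts on the Fr\'echet space $\Gh(\V)$ of holomorphic sections.

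\begin{definition}
A {\it unitarization} of $\V$ is a nonzero Hilbert space, continuously included in $\Gh(\V)$, which is $G$-stable and has a $G$-invariant norm.
\end{definition}

Following \cite{Ar20}, we ask two questions.
\begin{enumerate}
\item[(Q1)] Which bundles have a unitarization, and what are all their unitarizations?
\item[(Q2)] When are two unitarizations equivalent?
\end{enumerate}
Ishi \cite{Is99,Is11} answered them for line bundles when $G$ is split solvable. Arashi reduced the case of an algebraic group to Ishi's result.

\begin{theorem}[Arashi, \cite{Ar20}]\label{arashi}
Let $G$ be the identity component of a transitive real algebraic subgroup of $\mathrm{Aut}_{hol}(\D)$, and let $B$ be a maximal connected split solvable subgroup of $G$. A $G$-equivariant line bundle has the same unitarizations for $G$ as for $B$. The unitarizations of two line bundles are equivalent under $G$ if and only if they are equivalent under $B$ and the fibers at $p$ are isomorphic $K$-modules.
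\end{theorem}

In higher rank the following is known. If $G$ is semisimple and $V$ is irreducible, the answer is the classification of unitary highest weight modules \cite{EHW,Ja}. For semisimple $G$, Kor\'anyi and Misra treated reducible Hermitian bundles over the disc \cite{KM11} and, under regularity assumptions, over other symmetric domains \cite{KM19}. Arashi \cite{Ar21,Ar23} treated the bundles that arise from coherent state representations for some particular non-symmetric domains.

We answer (Q1) and (Q2) with no assumption on $\V$ or on $G$. In particular, $\V$ need not be irreducible, semisimple or Hermitian, and $G$ need not be algebraic. To state the result, we pass to the universal covering group and assume that the kernel of the action is discrete; Section \ref{ineffective} removes this assumption. Then
\[
G=(S\times L)\ltimes N,\qquad \f n=\W\oplus\Uc .
\]
Here $S$ is semisimple of Hermitian type, $[\f n,\f n]\subset\Uc$, the subspace $\Uc$ is central in $\f n$, and $L$ acts transitively on a convex cone $\Omega\subset\Uc$. A bundle $\V$ amounts to a representation $\rho$ of $(\f s_-\oplus\f l_\C)\ltimes\W^-$ on $V$, where $\f s_-$ and $\W^-$ are the antiholomorphic parts of $\f s_\C$ and $\W_\C$.

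The closed dual cone of $\Omega$ consists of finitely many orbits $L\ell_\ve$, indexed by a family $\mathcal E$ of subsets $\ve$ of a finite set $I$. Let $L_\ve$ be the stabilizer of $\ell_\ve$, put $\delta_\ve=|\det\Ad_{\f l/\f l_\ve}|$, and let $\varpi_\ve$ be the Fock--Weil representation attached to $\ell_\ve$. For a unitary highest weight representation $\sigma$ of $S$, with Harish-Chandra module $X_\sigma$, and a finite-dimensional irreducible unitary representation $(\tau,\Hc_\tau)$ of $L_\ve$, put
\[
\pi(\ve,\sigma,\tau)=\Ind_{(S\times L_\ve)\ltimes N}^{G}(\varpi_\ve\otimes\sigma\otimes\tau).
\]
In \eqref{Vdef} we define a subspace $V_\ve\subset V$ by linear equations for each $k\notin\ve$ and a bound on eigenvalues for each $k\in\ve$. In \eqref{Qdef} we give explicit polynomials $Q_\ve(X)\in\Sym\W^-$ of degree at most two.

\begin{theorem}[see Theorem \ref{mult}]
The representations $\pi(\ve,\sigma,\tau)$ are irreducible and pairwise inequivalent, and every irreducible unitarization is equivalent to one of them. The space of continuous intertwining operators from $\pi(\ve,\sigma,\tau)$ to $\Gh(\V)$ is isomorphic to the space $M_V(\ve,\sigma,\tau)$ of linear maps $T_0:X_\sigma\otimes\Hc_\tau\to V_\ve$ such that
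\begin{align}
T_0\,d\sigma(X)&=\bigl(\rho(X)-\rho(Q_\ve(X))\bigr)T_0&&(X\in\f s_-),\label{M1}\\
\rho(m)T_0&=\delta_\ve(m)^{1/2}\,T_0\,\tau(m)&&(m\in L_\ve).\label{M2}
\end{align}
\end{theorem}

Given the known list of the $\sigma$, this is a finite computation for each bundle (Remark \ref{finite}). An irreducible unitarization $\Hc$ determines $\ve$, which we call its {\it type}. It also determines a {\it leading space} $V(\Hc)\subset V$, on which $K_S\times L_\ve$ acts, where $K_S=K\cap S$.

\begin{theorem}[see Theorem \ref{main}]
The unitarizations of $\V$ correspond bijectively to the choices of a subspace with an inner product in each $M_V(\ve,\sigma,\tau)$, not all subspaces being zero. Two unitarizations are equivalent if and only if the corresponding subspaces have equal dimensions. Two irreducible unitarizations are equivalent if and only if they have the same type and isomorphic leading spaces.
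\end{theorem}

For a line bundle the leading space is the whole fiber, and we obtain the criterion of Theorem \ref{arashi}, now also for non-algebraic groups (Corollary \ref{line}). In higher rank a different criterion is really needed.

\begin{theorem}[see Proposition \ref{helicity}]
For every $r\geq2$ there are two bundles of rank $r$, with isomorphic $K$-irreducible fibers, whose unitarizations are equivalent under $B$ but not under $G$. Here $G$ is a double cover of a group as in Theorem \ref{arashi}, and for odd $r$ the covering is not needed.
\end{theorem}

Several tools in the proof are classical. The decomposition of $G$ goes back to Vinberg, Gindikin and Piatetski-Shapiro \cite{VGP} and Nakajima \cite{Na}; we derive the precise form that we need. The Laplace transform over orbits in a cone is the method of Vergne and Rossi \cite{VR} and Ishi \cite{Is99,Is00}, and operator-valued versions appear in \cite{Cl,HN,Ne98}. We also use Mackey's theory and the metaplectic factorization, for which see \cite{Fo,Ne00}.

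The paper is arranged as follows. Section \ref{general} reduces both questions to the computation of multiplicity spaces. Section \ref{jalg} recalls normal $j$-algebras. Section \ref{structure} describes $G$ and its orbits and proves a convergence criterion for vector-valued Gamma integrals. Section \ref{classification} contains the proofs of the main theorems, and Section \ref{applications} the applications.

\section{Unitarizations and multiplicity spaces}\label{general}
Lie algebras are denoted by the corresponding Fraktur letters. Passing to the universal covering group changes neither the unitarizations nor their equivalences, so we take $G$ simply connected from now on. Since $\D$ is contractible, $K$ is connected and simply connected. Let $\f g_-\subset\f g_\C$ be the subalgebra of elements whose value at $p$ lies in $T^{0,1}_p\D$.

\begin{theorem}[Tirao and Wolf, {\cite[Theorem 3.6]{TW}}]\label{tw}
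The $G$-equivariant holomorphic vector bundles $\V$ over $\D$ correspond to the finite-dimensional complex representations $(\theta,V)$ of $\f g_-$. The space $\Gh(\V)$ consists of the smooth functions $F:G\to V$ with $ZF=-\theta(Z)F$ for $Z\in\f g_-$, where $Z$ acts as a left invariant vector field. The group $G$ acts by left translations.
\end{theorem}

Fix any inner product on $V$. For a unitary representation $(\pi,\Hc_\pi)$, let $M_\pi$ be the space of continuous intertwining operators $\Hc_\pi\to\Gh(\V)$.

\begin{lemma}\label{eval}
Evaluation at $1\in G$ identifies $M_\pi$ with the space of bounded operators $\Phi:\Hc_\pi\to V$ which satisfy
\begin{equation}\label{Phi}
\Phi\,d\pi(Z)=\theta(Z)\Phi\qquad(Z\in\f g_-)
\end{equation}
on smooth vectors. It suffices to check \eqref{Phi} on a dense $G$-stable space of smooth vectors.
\end{lemma}
\begin{proof}
An intertwining operator has the form $f\mapsto F_f$ with $F_f(g)=\Phi\pi(g)^{-1}f$. For smooth $f$ we have $ZF_f(g)=-\Phi\,d\pi(Z)\pi(g)^{-1}f$. Finally, $f_n\to f$ implies $F_{f_n}\to F_f$ uniformly, and holomorphy passes to such limits.
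\end{proof}

The next statement is a variant of the irreducibility argument of Kobayashi \cite{Ko}.

\begin{proposition}\label{cone}
Let $\pi$ run over the classes of irreducible unitary representations of $G$. Then
\[
\sum_\pi(\dim M_\pi)^2\leq\dim(V\otimes\overline V)^K .
\]
The unitarizations of $\V$ correspond bijectively to the families of subspaces $M'_\pi\subset M_\pi$ with inner products, not all zero. The unitarization given by such a family is the isometric image of $\bigoplus_\pi\Hc_\pi\otimes M'_\pi$.
\end{proposition}
\begin{proof}
Let $(l,\Hc)$ be a unitarization and let $\Phi$ be the evaluation at $1$. The vectors $l(g)\Phi^*v$ are total, so $l$ is weakly, hence strongly, continuous. For $C$ in the commutant of $l$, the function $\Phi\,l(x)^{-1}C\,l(y)\Phi^*$ is a kernel on $\D\times\D$, holomorphic in $x$ and antiholomorphic in $y$. It equals $\Phi C\Phi^*$ when $x=y$. Such a kernel is determined by its diagonal, so $C\mapsto\Phi C\Phi^*$ embeds the commutant in $(V\otimes\overline V)^K$. Thus $\Hc$ is a finite sum of irreducible representations, and $\Hc=\bigoplus\Hc_\pi\otimes M'_\pi$, where $M'_\pi=\Hom_G(\Hc_\pi,\Hc)$ carries its natural inner product.

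Conversely, take finitely many finite-dimensional subspaces $M'_\pi\subset M_\pi$ with inner products. The kernel of the natural map $\bigoplus\Hc_\pi\otimes M'_\pi\to\Gh(\V)$ is closed and $G$-stable. It therefore has the form $\bigoplus\Hc_\pi\otimes M''_\pi$, and the elements of $M''_\pi$ are zero operators. So the map is injective and its image is a unitarization. Its commutant has dimension $\sum(\dim M'_\pi)^2$, which gives the inequality.
\end{proof}

\section{Normal $j$-algebras}\label{jalg}
Until Section \ref{ineffective}, the kernel of the action is assumed to be discrete, so that $\f g\subset\f{aut}_{hol}(\D)$. The identity component of $\mathrm{Aut}_{hol}(\D)$ is that of a real linear algebraic group \cite{Ka}. Let $\hat{\f g}$ be the algebraic hull of $\f g$, and let $\hat{\f k}$ be its isotropy subalgebra at $p$. By a theorem of Chevalley \cite{Ch},
\begin{equation}\label{chev}
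[\hat{\f g},\hat{\f g}]=[\f g,\f g].
\end{equation}
Let $\f b$ be a maximal split solvable subalgebra of $\hat{\f g}$. The corresponding group $B$ acts simply transitively on $\D$ (see \cite[Chapter 4, Theorem 4.7]{OV}). Thus $\hat{\f g}=\f b\oplus\hat{\f k}$, and $\f b\simeq T_p\D$ carries a complex structure $j$ and the inner product of the Bergman metric. By Koszul \cite{Kos}, there is $\omega\in\hat{\f g}^*$ such that the form $\omega([X,Y])$ has radical $\hat{\f k}$ and $\langle X,Y\rangle=\omega([jX,Y])$ on $\f b$. So $(\f b,j,\omega)$ is a normal $j$-algebra. Put $\f a=[\f b,\f b]^\perp$.

\begin{theorem}[Piatetski-Shapiro, {\cite[Chapter 2]{PS}}]
The subalgebra $\f a$ is abelian. It has a basis $A_1,\dots,A_n$, with dual basis $\alpha_1,\dots,\alpha_n$, such that $[\f b,\f b]$ is the sum of the root spaces
\[
\f b_{\alpha_l},\quad\f b_{\alpha_l/2}\quad(1\leq l\leq n),\qquad \f b_{(\alpha_l\pm\alpha_k)/2}\quad(1\leq k<l\leq n).
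\]
Moreover $\f b_{\alpha_l}=\R E_l$ with $jE_l=A_l$, $j\f b_{\alpha_l/2}=\f b_{\alpha_l/2}$, and $j\f b_{(\alpha_l-\alpha_k)/2}=\f b_{(\alpha_l+\alpha_k)/2}$.
\end{theorem}

We record three consequences. First, $\omega$ vanishes on $\f b_\beta$ unless $\beta$ is some $\alpha_l$, since $\beta(A)\omega(X)=\langle jX,A\rangle=0$ for $A\in\f a$ and $X\in\f b_\beta$. Second, $\alpha_l$ is the only root whose value at $A_l$ is $1$, so
\begin{equation}\label{square}
[jX,X]=\frac{\|X\|^2}{\omega(E_l)}E_l\qquad\Bigl(X\in\f b_{\alpha_l/2}+\sum_{k<l}\f b_{(\alpha_l\pm\alpha_k)/2}\Bigr),
\end{equation}
with $\omega(E_l)=\|E_l\|^2>0$. Third, realize $\D$ as the Siegel domain of $\f b$, with $p=(i\sum E_k,0)$. By \cite[Theorems 4 and 5]{KMO}, an element $X\in\hat{\f g}$ commuting with $\sum A_k$ is a linear vector field, and its value at $p$ is $(i[X,\sum E_k],0)$. Hence
\begin{equation}\label{linear}
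X-j\bigl[X,\textstyle\sum E_k\bigr]\in\hat{\f k}.
\end{equation}
In particular $[X,E_k]=-jX$ for $X\in\f b_{(\alpha_l-\alpha_k)/2}$.

\section{Structure of a transitive group}\label{structure}
\subsection{A decomposition of $\f g$}
Let $\f u\subset\f b$ be the Lie algebra of the unipotent radical of $\hat{\f g}$. Put
\[
I=\{k;\ E_k\in\f u\},\qquad J=\{1,\dots,n\}\setminus I,\qquad E=\sum_{k\in I}E_k,
\]
\[
\Uc=\sum_{k,l\in I}\f b_{(\alpha_k+\alpha_l)/2},\qquad
\W_k=\f b_{\alpha_k/2}+\sum_{l\in J,\,l<k}\f b_{(\alpha_k\pm\alpha_l)/2}\quad(k\in I),
\]
and $\W=\bigoplus_{k\in I}\W_k$. For a $j$-stable subspace $\W'\subset\W$, we write $\W'^-=\{X+ijX;\ X\in\W'\}$.

\begin{proposition}\label{decomp}
We have $\f g=(\f s\oplus\f l)\ltimes\f n$ and $\hat{\f g}=(\f s\oplus\hat{\f l})\ltimes\f n$ with $\f n=\W\oplus\Uc$, and the following hold.
\begin{enumerate}
\item[(i)] $\f s$ is semisimple without compact factors, centralizes $\Uc$ and preserves each $\W_k$. The subalgebra $\f k_S=\f s\cap\f k$ is maximal compactly embedded. Moreover $\f s_-:=\f s_\C\cap\f g_-=(\f k_S)_\C\oplus\f p^-$ for a Harish-Chandra decomposition $\f s_\C=\f p^+\oplus(\f k_S)_\C\oplus\f p^-$.
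\item[(ii)] $\hat{\f l}=\sum_{k\in I}\R A_k\oplus\f c\oplus\f l^\sharp$. Here $\f l^\sharp\subset[\f l,\f l]$ is a sum of root spaces for roots $(\alpha_k-\alpha_l)/2$ with $k\neq l$ in $I$. The subalgebra $\f c\subset\hat{\f k}$ centralizes $\f a$ and all $E_k$.
\item[(iii)] For $k\in I$ there is $D_k$ in the center of $\f c$ with $\tilde A_k:=A_k+D_k\in\f l$.
\item[(iv)] $\f k=\f k_S\oplus\{X\in\f l;\ [X,E]=0\}$ and
\[
\f g_-=e^{i\ad E}\bigl((\f s_-\oplus\f l_\C)\ltimes\W^-\bigr),
\]
where $\W^-$ is abelian.
\end{enumerate}
\end{proposition}
\begin{proof}
The algebra $\f b$ is algebraic with trivial center, and its Cartan subalgebra $\f a$ acts diagonally on it. So $\f a$ is the Lie algebra of a maximal split torus. Choose a reductive complement $\f m\supset\f a$ of $\f u$ in $\hat{\f g}$. Then $\f b\cap\f m$ is an Iwasawa subalgebra of $\f m$. Hence every root space of $\hat{\f g}$ is either a root space of $\f b$, or lies in $\f m$ and is opposite to a root space of $\f b\cap\f m$. In particular,
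\begin{equation}\label{norm}
\textstyle\sum_k|\beta(A_k)|\leq1\quad\text{for every root }\beta .
\end{equation}
Call $k$ an index of $\beta$ if $\beta(A_k)\neq0$. Since $\dim\hat{\f g}_{\alpha_k}=1$, we have $E_k\in\f m$ for $k\in J$. We claim:
\begin{enumerate}
\item[(a)] If $k<l$, $k\in I$ and $\f b_{(\alpha_l\pm\alpha_k)/2}\neq0$, then $l\in I$.
\item[(b)] The largest index of a root of $\f u$ lies in $I$.
\item[(c)] A root of $\f m$ has all its indices in $J$, or equals $(\alpha_l-\alpha_k)/2$ with $k,l\in I$.
\end{enumerate}
For $0\neq X\in\f b_{(\alpha_l-\alpha_k)/2}$, the element $[X,[X,E_k]]=[jX,X]$ is a nonzero multiple of $E_l$. This gives (a). It also gives (c) for the root $(\alpha_l-\alpha_k)/2$, since $X,E_k\in\f m$ imply $E_l\in\f m$. Claim (b) follows from \eqref{square}.

For the rest of (c), let $\beta$ be a root of $\f b\cap\f m$. The reflection $s_\beta$ permutes the roots of $\hat{\f g}$ and those of $\f u$, and no $-\alpha_k$ is a root of $\f u$. If $\beta=\alpha_l$ or $\alpha_l/2$, then $s_\beta\alpha_l=-\alpha_l$, so $l\in J$. If $\beta=(\alpha_l+\alpha_k)/2$, then $\alpha_k(\beta^\vee)+\alpha_l(\beta^\vee)=4$. Both terms are at most $2$, by \eqref{norm} for $s_\beta\alpha_k$ and $s_\beta\alpha_l$. Thus $s_\beta\alpha_l=-\alpha_k$ and $s_\beta\alpha_k=-\alpha_l$, so $k,l\in J$.

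By (a) and (c), the operator $\ad\sum_{k\in I}A_k$ has eigenvalues in $\{0,1/2,1\}$. Denote the first eigenspace by $\hat{\f g}^0\supset\f m$; the other two are $\W$ and $\Uc$. Let $\f s$ be generated by the root spaces with all indices in $J$. By \eqref{norm} they commute with $\Uc$ and with the other root spaces in $\hat{\f g}^0$, and by (b) they lie in $\f m$. So $\f s$ is an ideal of $\hat{\f g}^0$ and of $\f m$, and it is semisimple without compact factors. Let $\hat{\f l}$ be its centralizer in $\hat{\f g}^0$, so that $\hat{\f g}^0=\f s\oplus\hat{\f l}$.

For $k\in J$, \eqref{norm} forces $s_{\alpha_k}\alpha_l=\alpha_l$ when $l\neq k$. Hence $2A_k=\alpha_k^\vee\in\f s$. For $k\in I$ we have $A_k\in\hat{\f l}$, so $\f s$ preserves each $\W_k$. Therefore $\f b\cap\f s$ is a $j$-stable Iwasawa subalgebra of $\f s$, and
\begin{equation}\label{bsplit}
\f b=(\f b\cap\f s)\oplus j\Uc\oplus\W\oplus\Uc .
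\end{equation}

Since $\omega(\W)=0$, the algebra $\f s$ is orthogonal to $\hat{\f l}+\f n$ for the form $\omega([\cdot,\cdot])$. This form is nondegenerate on $\f b\cap\f s$. The orthogonal complement of $\f b\cap\f s$ in $\f s$ is orthogonal to all of $\f b$, and so it lies in $\hat{\f k}$. Thus $\f s=(\f b\cap\f s)\oplus(\f s\cap\hat{\f k})$, and $\f s\cap\hat{\f k}$ is maximal compactly embedded by its dimension. The orbit of $\f s$ through $p$ is a complex submanifold, hence a Hermitian symmetric space. By \eqref{chev}, $\f g$ contains $\f s$ and all root spaces. Putting $\f l=\f g\cap\hat{\f l}$, we obtain the decompositions and (i). Also $[\hat{\f l},\hat{\f l}]=[\f l,\f l]$.

The centralizer of $\f a$ in $\hat{\f l}$ preserves each line $\R E_k$. Let $\f c$ be the kernel of its action on these lines. Then $\f c\subset\hat{\f k}$ by \eqref{linear}, which gives (ii).

By \eqref{linear} and \eqref{bsplit}, transitivity of $G$ gives $[\f l,E]=\Uc$. Now $[\f l^\sharp,E]$ has no component along any $E_k$. So $A_k+D_k\in\f l$ for some $D_k\in\f c$. Since $\f c$ is reductive and $[\f c,\f c]\subset\f l$, we may take $D_k$ central. This is (iii).

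Finally, $e^{i\ad E}$ fixes $\f s_-$ and $\W^-$, which lie in $\f g_-$. It maps $X\in\f l$ to $X-i[X,E]$, which lies in $\f g_-$ by \eqref{linear}. Both equalities in (iv) follow by counting dimensions with \eqref{bsplit}. Moreover $[\W^-,\W^-]\subset\Uc_\C\cap\f g_-=0$.
\end{proof}

Thus $G=(S\times L)\ltimes N$ with simply connected factors. We regard $L$ as a normal subgroup of the simply connected group $\hat L$ of $\hat{\f l}$. If $\f g$ is algebraic, we take $D_k=0$. In general, let $\tilde B\subset G$ be the analytic subgroup whose Lie algebra is obtained from $\f b=\f a\oplus[\f b,\f b]$ by replacing $A_k$ with $\tilde A_k$ for $k\in I$.

By (iv) and Theorem \ref{tw}, a bundle $\V$ is the same as a representation
\[
\rho=\theta\circ e^{i\ad E}
\]
of $(\f s_-\oplus\f l_\C)\ltimes\W^-$ on $V$. We also write $\rho$ for the resulting representations of $K_S\times L$ and of the symmetric algebras of abelian subalgebras. The operators $\rho(w)$, $w\in\W^-$, are nilpotent, because they shift the real parts of the eigenvalues of $\rho(\sum\tilde A_k)$ by $1/2$.

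\subsection{Orbits in the closed dual cone}
From now on all indices lie in $I$. For $\ve\subset I$ put
\[
\f n_k=\sum_{l<k}\f b_{(\alpha_k-\alpha_l)/2},\qquad
\f h_\ve=\sum_{k\in\ve}(\R A_k+\f n_k),\qquad
\tilde{\f h}_\ve=\sum_{k\in\ve}(\R\tilde A_k+\f n_k),
\]
\[
\ell_\ve=\sum_{k\in\ve}E_k^*,\qquad q_k(\ve)=\sum_{m\in\ve,\,m>k}\dim\f b_{(\alpha_m-\alpha_k)/2}.
\]
Here $E_k^*\in\Uc^*$ is $1$ on $E_k$ and vanishes on the other root spaces. Each $\f n_k$ is abelian, and $\f h_{\{l\}}$ normalizes $\f h_{\{k\}}$ for $l<k$. Let $H_\ve\subset\hat L$ and $\tilde H_\ve\subset L$ be the analytic subgroups. Put $H=H_I$ and $\Omega=\Ad(H)E$. This is the cone of the normal $j$-algebra $\f h\oplus\Uc$.

\begin{theorem}[Ishi, \cite{Is99,Is00}]\label{orbits}
The cone $\overline{\Omega^*}=\{\xi\in\Uc^*;\ \xi\geq0\text{ on }\Omega\}$ is the disjoint union of the orbits $H\ell_\ve$, $\ve\subset I$.
\end{theorem}

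For $s_k\in\R$ and $x_k\in\f n_k$, define
\[
\tilde h(s,x)=\prod_{k\in\ve}\exp(-s_k\tilde A_k)\exp(-x_k),
\]
where the indices decrease from left to right.

\begin{lemma}\label{coord}
The group $\tilde H_\ve$ acts simply transitively on $H\ell_\ve$. In the global coordinates $(s,x)$ its left Haar measure is $\prod_{k\in\ve}e^{-q_k(\ve)s_k/2}ds_k\,dx_k$, and
\begin{equation}\label{gauss}
\langle\tilde h(s,x)\ell_\ve,E\rangle=\sum_{k\in\ve}\Bigl(e^{s_k}+\frac{\|x_k\|^2}{2\omega(E_k)}\Bigr).
\end{equation}
The same holds for $H_\ve$, with $h(s,x)$ defined using the $A_k$.
\end{lemma}
\begin{proof}
We begin with $H_\ve$. It is an iterated semidirect product of the groups $H_{\{k\}}$, whose left Haar measures are $ds_k\,dx_k$. For $m>k$, the determinant of $\Ad\exp(-s_kA_k)$ on $\f h_{\{m\}}$ is $\exp(\frac12s_k\dim\f b_{(\alpha_m-\alpha_k)/2})$. This gives the Haar measure. The group $H_{\{m\}}$ fixes $E_k^*$ for $m\neq k$, and $H=H_\ve H_{I\setminus\ve}$. Hence $H\ell_\ve=H_\ve\ell_\ve$.

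Write $h(s,x)^{-1}=\prod R_m$ with increasing indices, where $R_m=\exp(x_m)\exp(s_mA_m)$. In $E_k^*(\Ad(\prod R_m)E)$ the factors with $m<k$ may be omitted, since they fix $E_k^*$. The factors with $m>k$ change $E$ only by root vectors having an index greater than $k$. These span an $H$-stable subspace of $\ker E_k^*$, so those factors may be omitted too. What remains is
\[
E_k^*(\Ad(R_k)E)=e^{s_k}+\tfrac12E_k^*([x_k,[x_k,E]])=e^{s_k}+\tfrac12E_k^*([jx_k,x_k]),
\]
and \eqref{square} gives \eqref{gauss}. On the stabilizer of $\ell_\ve$ in $H_\ve$, the homomorphisms $s_k$ are bounded above by \eqref{gauss}, hence zero. Then $x=0$, again by \eqref{gauss}. So the action is free.

The algebra $\f c$ annihilates $\ell_\ve$ and acts on each root space of $\f b$ by skew-symmetric maps. Thus $\tilde h(s,x)=h(s,x')\exp(-\sum s_kD_k)$, where $x'_k$ is the image of $x_k$ under an isometry depending only on $s$. Moreover $\tilde H_\ve$ preserves the $H_\ve$-invariant measure on $H\ell_\ve$. The assertions for $\tilde H_\ve$ follow.
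\end{proof}

Define
\[
\mathcal E=\{\ve\subset I;\ \dim L\ell_\ve=\dim\f h_\ve\}.
\]

\begin{lemma}\label{Lorbits}
We have $\Ad(L)E=\Ad(\hat L)E=\Omega$ and $\overline{\Omega^*}=\bigsqcup_{\ve\in\mathcal E}L\ell_\ve$. For $\ve\in\mathcal E$, the orbit $\tilde H_\ve\ell_\ve$ is open and of full measure in $L\ell_\ve$.
\end{lemma}
\begin{proof}
By \eqref{linear}, $\hat{\f l}=\f h\oplus(\hat{\f l}\cap\hat{\f k})$, and the second summand annihilates $E$. Since $H$ acts freely on $\D$, all its orbits in $\hat Lp$ are open, so $\hat Lp=Hp$. This orbit is simply connected. Hence the stabilizer of $p$ in $\hat L$ is connected and fixes $E$, and $\Ad(\hat L)E=\Omega$. Since $\hat{\f l}=\f l+\f c$, the groups $L$ and $\hat L$ have the same orbit through $E$ and through each $\ell_\ve$.

By Theorem \ref{orbits}, each $L$-orbit $\mathcal O\subset\overline{\Omega^*}$ is therefore a finite union of $H$-orbits. At least one of them is open in $\mathcal O$, and those which are not open have measure zero. It remains to see that only one is open. For $k\in I$, consider the rank of $X\mapsto X\xi$ on the ideal $\f h_{\{m;\,m\geq k\}}$ of $\f h$. For $\xi\in H\ell_\ve$ it equals $\sum_{m\in\ve,\,m\geq k}\dim\f h_{\{m\}}$, by Lemma \ref{coord}. These numbers determine $\ve$. They are all constant on a dense open subset of the connected analytic manifold $\mathcal O$, which proves the claim.
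\end{proof}

\subsection{A convergence criterion}
Let $V^{k,\ve}$ be the sum of the generalized eigenspaces of $\rho(\tilde A_k)$ for the eigenvalues $\lambda$ with
\[
\Re\lambda<-q_k(\ve)/4 .
\]

\begin{lemma}\label{conv}
For $v\in V$, the integral
\[
\int_{\tilde H_\ve}e^{-2\langle h\ell_\ve,E\rangle}\|\rho(h)v\|^2\,dh
\]
with respect to left Haar measure is finite if and only if $\rho(\Sym\f n_k)v\subset V^{k,\ve}$ for all $k\in\ve$.
\end{lemma}
\begin{proof}
The operators $\rho(x_k)$ are nilpotent. So $\rho(\tilde h(s,x))v$ is a finite sum $\sum_{\lambda\in\C^\ve}e^{-\lambda\cdot s}P_\lambda(s,x)$ with $V$-valued polynomials $P_\lambda$. By Lemma \ref{coord}, the integral converges if $\Re\lambda_k<-q_k(\ve)/4$ for all $k$ whenever $P_\lambda\neq0$. Suppose that this fails for some $\lambda$ and $k$. For almost all values of the other variables, $e^{-q_k(\ve)s_k/4}\rho(\tilde h(s,x))v$ is then an exponential polynomial in $s_k$ that contains an exponent with real part $\leq0$. Such a function is not square integrable near $-\infty$, and the integral diverges.

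It remains to find the numbers $t=\Re\lambda_k$ that occur. Let $\mathrm{pr}_t$ be the spectral projection of $\rho(\tilde A_k)$ for the eigenvalues with real part $t$. Write
\[
\tilde h(s,x)=h'\exp(-s_k\tilde A_k)\exp(-x_k)h'',
\]
where $h''$ collects the factors with indices less than $k$. Then $t$ occurs if and only if $\mathrm{pr}_t\,\rho(\exp(-x_k)h'')v$ is not identically zero. Now $h''$ normalizes $\f n_k$. Also $\rho(h'')$ commutes with $\mathrm{pr}_t$, because $\ad\tilde A_k$ has imaginary spectrum on $\tilde{\f h}_{\{l\}}$ for $l<k$. So $t$ occurs if and only if $\mathrm{pr}_t\,\rho(\Sym\f n_k)v\neq0$.
\end{proof}

We can now define the subspace announced in the introduction:
\begin{equation}\label{Vdef}
V_\ve=\left\{v\in V;\ \begin{array}{ll}\rho(\W_k^-)v=0&\text{for }k\notin\ve,\\[2pt]
\rho(\Sym\W_k^-)\rho(\Sym\f n_k)v\subset V^{k,\ve}&\text{for }k\in\ve\end{array}\right\}.
\end{equation}

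\section{Multiplicities and unitary equivalences}\label{classification}
\subsection{The representations $\pi(\ve,\sigma,\tau)$}
Fix $\ve\in\mathcal E$. The group $G$ acts on $\Uc^*$ through $L$, and the stabilizer of $\ell_\ve$ is $G_\ve=(S\times L_\ve)\ltimes N$. Put $\W_\ve=\sum_{k\in\ve}\W_k$ and $\mathcal R=\sum_{k\notin\ve}\W_k$. By \eqref{square}, $\mathcal R$ is the radical of the form $\ell_\ve([\cdot,\cdot])$ on $\W$, and the Hermitian form $i\ell_\ve([\overline{w'},w])$ is positive definite on $\W_\ve^-$. Choose an orthonormal basis $w_1,\dots,w_d$ of $\W_\ve^-$.

Let $\mathcal F$ be the Fock space completing $\mathcal P=\Sym(\W^-/\mathcal R^-)=\C[w_1,\dots,w_d]$. The irreducible representation $\varpi=\varpi_\ve$ of $N$ on $\mathcal F$ is given by
\[
d\varpi|_{\Uc}=-i\ell_\ve,\quad d\varpi|_{\mathcal R}=0,\quad d\varpi(w_a)=w_a,\quad d\varpi(\overline{w_a})=-\partial/\partial w_a .
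\]
It extends to $L_\ve$ by the natural unitary action on $\mathcal P$. It extends to the simply connected group $S$ by the Weil representation
\[
d\varpi(X)=\tfrac12\sum_a\bigl(d\varpi([X,\overline{w_a}])\,d\varpi(w_a)-d\varpi([X,w_a])\,d\varpi(\overline{w_a})\bigr).
\]
The two extensions commute, since by Schur's lemma their commutators define characters of $S$. So $\varpi$ is a unitary representation of $G_\ve$, and $\mathcal P$ consists of smooth vectors. For $X\in\f s_-$ and $P\in\mathcal P$ we get
\begin{equation}\label{weil}
d\varpi(X)P=(\ad X)P+Q_\ve(X)P,
\end{equation}
\begin{equation}\label{Qdef}
Q_\ve(X)=\tfrac12\tr\bigl(\ad X|_{\W_\ve^-}\bigr)+\tfrac12\sum_a[X,\overline{w_a}]^-\,w_a ,
\end{equation}
where $(\cdot)^-$ is the projection onto $\W^-$ along $\overline{\W^-}$. For $X\in\f k_S$ only the trace term is present.

A {\it unitary highest weight representation} of $S$ is an irreducible unitary representation $\sigma$, possibly trivial, whose space $X_\sigma$ of $K_S$-finite vectors has a nonzero subspace $F_\sigma$ of $\f p^+$-invariants. Then $F_\sigma$ is an irreducible $K_S$-module which determines $\sigma$, and $X_\sigma=\Sym(\f p^-)F_\sigma$. The possible $F_\sigma$ are listed in \cite{EHW,Ja}. Let $Z_0$ be the central element of $(\f k_S)_\C$ which acts on $\f p^\pm$ by $\mp1$. Its eigenspaces in $X_\sigma$ are finite-dimensional and mutually orthogonal.

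Let $\eta$ be a unitary representation of $G_\ve$ with $d\eta|_\Uc=-i\ell_\ve$. We realize $\Ind\eta=\Ind_{G_\ve}^G\eta$ on the functions $f:L\to\Hc_\eta$ with
\[
f(gm)=\delta_\ve(m)^{1/2}\eta(m)^{-1}f(g)\quad(m\in L_\ve),\qquad\int_{L/L_\ve}\|f\|^2<\infty,
\]
where $\|f\|^2$ is integrated as a density. We use Mackey's theorem in the following form \cite[Chapter 6]{Fo}. Induction is an equivalence between the category of such $\eta$ and the category of unitary representations of $G$ whose spectral measure for $\exp\Uc$ is carried by $L\ell_\ve$. Our sign convention for this measure is $\pi(\exp u)=\int e^{-i\langle\xi,u\rangle}d\mathsf P(\xi)$.

Since $\varpi|_N$ is irreducible, it follows that the representations $\pi(\ve,\sigma,\tau)=\Ind(\varpi_\ve\otimes\sigma\otimes\tau)$ are irreducible and pairwise inequivalent. Here and below, $\tau$ is a finite-dimensional irreducible unitary representation of $L_\ve$.

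\subsection{The multiplicity formula}
Let $\pi$ be a unitary representation of $G$ and let $\Phi:\Hc_\pi\to V$ be bounded. Let $\Hc_c$ be the space of vectors with compact spectral support. On it we define
\[
\Lambda=\int e^{\langle\xi,E\rangle}d\mathsf P(\xi),\qquad\Phi_0=\Phi\Lambda .
\]
For $\psi\in C_c^\infty(\Uc^*)$, the operator $\int\psi\,d\mathsf P$ is an integral of $\pi(\exp u)$ against a Schwartz function. It preserves smooth vectors because $\Ad(\exp u)$ is polynomial in $u$. Hence $\Lambda$ preserves the space $\Hc_c^\infty$ of smooth vectors in $\Hc_c$. Differentiating $\pi(a)\Lambda\pi(a)^{-1}=\int e^{\langle\xi,\Ad(a)E\rangle}d\mathsf P(\xi)$ in $a\in L$, we obtain
\begin{equation}\label{conj}
d\pi(X-i[X,E])\Lambda=\Lambda\,d\pi(X)\quad\text{on }\Hc_c^\infty\qquad(X\in\f l).
\end{equation}

\begin{lemma}\label{spectrum}
If $\Phi$ satisfies \eqref{Phi}, then
\begin{equation}\label{equiv}
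\Phi_0\pi(a)=\rho(a)\Phi_0\quad\text{on }\Hc_c\qquad(a\in L).
\end{equation}
If moreover $\pi$ is irreducible and $\Phi\neq0$, then $\mathsf P$ is carried by $L\ell_\ve$ for some $\ve\in\mathcal E$.
\end{lemma}
\begin{proof}
By \eqref{Phi} and \eqref{conj}, $\Phi_0\,d\pi(X)=\rho(X)\Phi_0$ on $\Hc_c^\infty$. The operator $\Phi_0$ is bounded on the vectors with spectral support in a fixed compact set. So $\rho(\exp tX)^{-1}\Phi_0\pi(\exp tX)f$ has derivative zero for $f\in\Hc_c^\infty$, and \eqref{equiv} follows by approximation.

Let $Y\subset\Uc^*$ be a bounded Borel set on which $\langle\xi,E\rangle\leq-c<0$. Put $a_t=\exp(-t\sum\tilde A_k)$. On $a_tY$ we have $\langle\xi,E\rangle\leq-ce^t$. Hence \eqref{equiv} gives
\[
\|\Phi_0\mathsf P(Y)\|\leq\|\rho(a_t)^{-1}\|\,\|\Phi_0\mathsf P(a_tY)\|\leq\|\rho(a_t)^{-1}\|\,\|\Phi\|\exp(-ce^t).
\]
The right side tends to $0$ as $t\to\infty$. By \eqref{equiv} again, $\Phi\mathsf P(aY)=0$ for all $a\in L$, so $\Phi\pi(g)\mathsf P(Y)=0$ for all $g\in G$. A nonzero intertwining operator from an irreducible representation is injective. Hence $\mathsf P(Y)=0$.

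The support of $\mathsf P$ is thus an $L$-stable subset of $\{\xi;\ \langle\xi,E\rangle\geq0\}$, and it lies in $\overline{\Omega^*}$. By Lemma \ref{Lorbits} and irreducibility, $\mathsf P$ is carried by one of the finitely many orbits.
\end{proof}

\begin{lemma}\label{recip}
Let $\pi=\Ind\eta$. The formula
\begin{equation}\label{laplace}
\Phi f=\int_{L/L_\ve}e^{-\langle g\ell_\ve,E\rangle}\rho(g)Tf(g)
\end{equation}
is a bijection onto $M_\pi$ from the space of bounded operators $T:\Hc_\eta\to V$ such that
\begin{enumerate}
\item[(T1)] $\rho(m)T=\delta_\ve(m)^{1/2}T\eta(m)$ for $m\in L_\ve$,
\item[(T2)] $\rho(Z)T=T\,d\eta(Z)$ on smooth vectors, for $Z\in\f s_-+\W^-$,
\item[(T3)] $\rho(\Sym\f n_k)T\Hc_\eta\subset V^{k,\ve}$ for $k\in\ve$.
\end{enumerate}
\end{lemma}
\begin{proof}
The bounded operators $\Phi$ are those of the form $\Phi f=\int\phi(g)f(g)$, where $\phi:L\to\Hom(\Hc_\eta,V)$ is measurable, $\phi(gm)=\delta_\ve(m)^{1/2}\phi(g)\eta(m)$, and $\int\|\phi\|_{HS}^2<\infty$. The operator $\Lambda$ is multiplication by $e^{\langle g\ell_\ve,E\rangle}$. So \eqref{equiv} says that $e^{\langle g\ell_\ve,E\rangle}\rho(g)^{-1}\phi(g)$ agrees almost everywhere with each of its left translates. By Fubini's theorem this means that it is almost everywhere a constant $T$.

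The transformation law of $\phi$ is then (T1). By Lemma \ref{Lorbits}, the integral of the density $\|\phi\|_{HS}^2$ can be computed over $\tilde H_\ve$ with left Haar measure. By Lemma \ref{conv}, it is finite if and only if (T3) holds. Thus the bounded $\Phi$ satisfying \eqref{equiv} correspond to the $T$ satisfying (T1) and (T3). By Lemma \ref{spectrum}, it remains to show that for such $\Phi$, condition \eqref{Phi} is equivalent to (T2).

Let $\Hc_0$ be the space of $f$ which are smooth as equivariant functions on $G$ and compactly supported modulo $G_\ve$. It is a dense $G$-stable subspace of $\Hc_c^\infty$. It is stable under multiplication by smooth functions on $L/L_\ve$, and the values $f(1)$ exhaust the smooth vectors of $\eta$. On $\Hc_0=\Lambda\Hc_0$, \eqref{Phi} for $Z=X-i[X,E]$ with $X\in\f l$ follows from \eqref{equiv} and \eqref{conj}. For $Z\in\f s_-+\W^-$, put $Z^g=\Ad(g)^{-1}Z$, which again lies in $\f s_-+\W^-$. Then $(d\pi(Z)f)(g)=d\eta(Z^g)f(g)$, so
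\[
(\Phi\,d\pi(Z)-\theta(Z)\Phi)f=\int e^{-\langle g\ell_\ve,E\rangle}\rho(g)\bigl(T\,d\eta(Z^g)-\rho(Z^g)T\bigr)f(g).
\]
Since $f$ may be multiplied by cutoff functions, this vanishes for all $f\in\Hc_0$ and all such $Z$ if and only if (T2) holds.
\end{proof}

Recall that $M_V(\ve,\sigma,\tau)$ is the space of linear maps $T_0:X_\sigma\otimes\Hc_\tau\to V_\ve$ satisfying \eqref{M1} and \eqref{M2}.

\begin{theorem}\label{mult}
An irreducible unitary representation $\pi$ with $M_\pi\neq0$ is equivalent to exactly one $\pi(\ve,\sigma,\tau)$. For $\pi=\pi(\ve,\sigma,\tau)$, formula \eqref{laplace} with
\begin{equation}\label{TT0}
T(P\otimes y)=\rho(P)T_0y\qquad(P\in\mathcal P,\ y\in X_\sigma\otimes\Hc_\tau)
\end{equation}
defines an isomorphism $M_V(\ve,\sigma,\tau)\to M_\pi$.
\end{theorem}
\begin{proof}
Let $\pi$ be irreducible and $0\neq\Phi\in M_\pi$. By Lemma \ref{spectrum}, $\pi=\Ind\eta$ for some $\ve\in\mathcal E$ and some irreducible $\eta$. Let $T\neq0$ be given by Lemma \ref{recip}.

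First we show that $\mathcal R$ acts trivially in $\eta$. The map $X\mapsto\eta(\exp X)$ is a representation of the vector group $\mathcal R$. For $X\in\mathcal R$ and a smooth vector $y$, the function $(s,t)\mapsto T\eta(\exp(sX+tjX))y$ is bounded. By (T2) and the nilpotency of $\rho(X+ijX)$, it is annihilated by a power of $\partial_s+i\partial_t$. Its Fourier transform is therefore supported at the origin, so it is a bounded polynomial, that is, a constant. Hence $T^*V$ consists of vectors fixed by $\exp\mathcal R$. The space of such vectors is $G_\ve$-stable, because $\exp(\mathcal R+\ker\ell_\ve)$ is normal in $G_\ve$. So it is all of $\Hc_\eta$. By (T2) we also get $\rho(\mathcal R^-)T=0$.

By the Stone--von Neumann theorem, $\eta=\varpi\otimes\eta'$ with an irreducible unitary representation $\eta'$ of $S\times L_\ve$. Put $T_0y=T(1\otimes y)$. By (T2), $T(P\otimes y)=\rho(P)T_0y$, so $T_0\neq0$. By (T1), $T_0^*V$ is a nonzero finite-dimensional $L_\ve$-stable subspace. Let $\tau$ be an irreducible constituent of it. The $\tau$-isotypic subspace of $\eta'$ is stable under $S\times L_\ve$, so $\eta'=\sigma\otimes\tau$ with $\sigma$ irreducible.

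Conditions (T1), (T2) and \eqref{weil} give \eqref{M1} and \eqref{M2}. By \eqref{M1}, $T_0^*V$ is $K_S$-stable. So it consists of $K_S$-finite vectors, which are smooth by Harish-Chandra's admissibility theorem. Taking adjoints in \eqref{M1}, we see that $T_0^*V$ is also $\f p^+$-stable. Since $\f p^+$ lowers the eigenvalues of $Z_0$, it annihilates a nonzero vector of this finite-dimensional space. Hence $\sigma$ is a highest weight representation, which proves the first assertion.

We have $T\Hc_\eta=\rho(\Sym\W^-)\operatorname{im}T_0$. The algebra $\f n_k$ normalizes the abelian algebra $\W^-$. For $l\neq k$, the operators $\rho(\W_l^-)$ preserve $V^{k,\ve}$, because $\ad\tilde A_k$ has imaginary spectrum on $\W_l^-$. Therefore (T3) is equivalent to
\begin{equation}\label{T3}
\rho(\Sym\W_k^-)\rho(\Sym\f n_k)\operatorname{im}T_0\subset V^{k,\ve}\qquad(k\in\ve).
\end{equation}
Together with $\rho(\mathcal R^-)T_0=0$, this says that $\operatorname{im}T_0\subset V_\ve$. So $\Phi\mapsto T_0$ is an injection of $M_\pi$ into $M_V(\ve,\sigma,\tau)$.

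Conversely, let $T_0\in M_V(\ve,\sigma,\tau)$. Since $\rho(\mathcal R^-)V_\ve=0$, formula \eqref{TT0} defines $T$ on the dense subspace $\mathcal X=\mathcal P\otimes X_\sigma\otimes\Hc_\tau$ of $\Hc_\eta$. We have $\rho(P)=0$ for homogeneous $P$ of large degree. By \eqref{M1} for $Z_0$, the map $T_0$ vanishes on all but finitely many eigenspaces of $Z_0$. So $T$ extends to a bounded operator with $T^*V\subset\mathcal X$.

Condition (T1) follows from \eqref{M2}, and (T3) from \eqref{T3}. On $\mathcal X$, condition (T2) is clear for $\W^-$. For $X\in\f s_-$, \eqref{weil} and \eqref{M1} give
\begin{align*}
T\,d\eta(X)(P\otimes y)&=\rho((\ad X)P)T_0y+\rho(P)\bigl(\rho(Q_\ve(X))T_0+T_0\,d\sigma(X)\bigr)y\\
&=\rho((\ad X)P)T_0y+\rho(P)\rho(X)T_0y=\rho(X)T(P\otimes y).
\end{align*}
Since $T^*V$ consists of smooth vectors, we may take adjoints and get $-d\eta(\overline Z)T^*=T^*\rho(Z)^*$ for $Z\in\f s_-+\W^-$. Hence (T2) holds on all smooth vectors, and Lemma \ref{recip} completes the proof.
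\end{proof}

\begin{remark}\label{finite}
Since $X_\sigma=\Sym(\f p^-)F_\sigma$, a nonzero $T_0$ is determined by its restriction to $F_\sigma\otimes\Hc_\tau$, and this restriction is injective. Under $\rho$, its image is the irreducible $(K_S\times L_\ve)$-module
\begin{equation}\label{lead}
\bigl(F_\sigma\otimes(\det\W_\ve^-)^{1/2}\bigr)\otimes\delta_\ve^{1/2}\tau .
\end{equation}
So only finitely many triples have to be examined, and they are read off from the composition factors of $V$. For each of them, $T_0$ can be nonzero only on the finitely many eigenspaces of $Z_0$ allowed by the spectrum of $\rho(Z_0)$. We do not claim that every triple occurs in some bundle.
\end{remark}

For a split solvable group we obtain a vector-valued form of Ishi's theorem.

\begin{corollary}
Let $G=B$. Every irreducible unitarization is equivalent to one of the pairwise inequivalent representations $\pi(\ve,\zeta)$, where $\ve\subset\{1,\dots,n\}$ and $\zeta=(\zeta_k)_{k\notin\ve}$ is real. The multiplicity space of $\pi(\ve,\zeta)$ in $\Gh(\V)$ is
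\[
\{v\in V_\ve;\ \rho(\f n_k)v=0,\ \rho(A_k)v=(-q_k(\ve)/4+i\zeta_k)v\ \text{ for all }k\notin\ve\}.
\]
\end{corollary}
\begin{proof}
Here $S$ is trivial, $L=H$, every $\ve$ lies in $\mathcal E$, and $L_\ve=H_{I\setminus\ve}$. The representations $\tau$ are the characters with $d\tau(A_k)=i\zeta_k$. Finally $d\delta_\ve(A_k)=-q_k(\ve)/2$ for $k\notin\ve$.
\end{proof}

\subsection{Unitary equivalences}
An irreducible unitarization $\Hc$ is the image of a unique $\pi(\ve,\sigma,\tau)$ under an operator whose $T_0$ is unique up to a scalar. We call $\ve$ the {\it type} of $\Hc$; it depends only on the restriction to $\exp\Uc$. We call $V(\Hc)=T_0(F_\sigma\otimes\Hc_\tau)$ the {\it leading space}.

\begin{theorem}\label{main}
Let $\V$ and $\V'$ be $G$-equivariant holomorphic vector bundles over $\D$.
\begin{enumerate}
\item[(i)] The unitarizations of $\V$ correspond bijectively to the families of subspaces $M'(\ve,\sigma,\tau)\subset M_V(\ve,\sigma,\tau)$ with inner products, not all zero. In particular, $\V$ has a unitarization if and only if some $M_V(\ve,\sigma,\tau)$ is nonzero.
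\item[(ii)] Unitarizations of $\V$ and $\V'$ are equivalent if and only if the numbers $\dim M'(\ve,\sigma,\tau)$ agree for all triples.
\item[(iii)] Irreducible unitarizations $\Hc$ of $\V$ and $\Hc'$ of $\V'$ are equivalent if and only if they have the same type $\ve$ and $V(\Hc)\simeq V'(\Hc')$ as $(K_S\times L_\ve)$-modules.
\end{enumerate}
\end{theorem}
\begin{proof}
Assertions (i) and (ii) follow from Proposition \ref{cone} and Theorem \ref{mult}. For fixed $\ve$, the module \eqref{lead} determines $\sigma$ and $\tau$ and is determined by them. This gives (iii).
\end{proof}

By Proposition \ref{cone}, a line bundle has at most one unitarization up to a scalar in the norm, and it is irreducible. When $\f g$ is algebraic we have $\tilde B=B$, and the next statement is the criterion of Theorem \ref{arashi}.

\begin{corollary}\label{line}
The unitarizations of two line bundles are equivalent under $G$ if and only if they are equivalent under $\tilde B$ and $K$ acts on the two fibers by the same character.
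\end{corollary}
\begin{proof}
Let $\varphi=\rho'-\rho$, a character of $\f k_S\oplus\f l$. It vanishes on $\f l^\sharp$. For $X\in\hat{\f l}$, let $\lambda_k(X)$ be the coefficient of $A_k$ in Proposition \ref{decomp}(ii). Then
\begin{equation}\label{lambda}
\lambda_k(X)=E_k^*([X,E])\quad(k\in I),\qquad\lambda_k(X)=\ell_\ve([X,E_k])\quad(k\in\ve).
\end{equation}
Hence $\f l\cap\f c\subset\f l\cap\f k\subset(\f l\cap\f c)+\f l^\sharp$. So the two characters of $K$ agree if and only if $\varphi$ vanishes on $\f k_S\oplus(\f l\cap\f c)$. Since $\f l\cap\f c\subset\f l_\ve$, the `only if' part follows from Theorem \ref{main}(iii).

For the converse, equivalence under $\tilde B\supset\exp\Uc$ shows that the types agree. By Lemma \ref{Lorbits}, the restriction of $\pi(\ve,\sigma,\tau)$ to $\tilde B$ is induced from the restriction of $\varpi\otimes\sigma\otimes\tau$ to $\tilde B\cap G_\ve$. By Mackey's theorem for $\tilde B$, the two inducing representations are equivalent. An equivalence commutes with $N$, so it has the form $1\otimes C$. For $k\notin\ve$ we have $\tilde A_k\in\tilde{\f b}\cap\f l_\ve$, and therefore $d\tau(\tilde A_k)=d\tau'(\tilde A_k)$. This means $\varphi(\tilde A_k)=0$.

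Thus $\varphi|_{\f l}=\sum_{k\in\ve}c_k\lambda_k$ with constants $c_k$. The same formula defines a character of $\hat{\f l}$, since $[\hat{\f l},\hat{\f l}]=[\f l,\f l]$. Let $\hat\varphi:\hat L\to\C$ be the corresponding homomorphism. By \eqref{lambda} it vanishes on the stabilizer of $E$, which is connected because $\Omega$ is convex. So $\hat\varphi$ factors through the image of $\hat L$ in $GL(\Uc)$. This image is the identity component of a real algebraic group, so the stabilizer of $\ell_\ve$ in it has finitely many components. By \eqref{lambda}, $\hat\varphi$ vanishes on the identity component of that stabilizer. Since $\C$ is torsion free, it vanishes on the whole stabilizer. Thus $\rho=\rho'$ on $K_S\times L_\ve$, and Theorem \ref{main}(iii) applies.
\end{proof}

\subsection{Actions with a non-discrete kernel}\label{ineffective}
Now let $G$ be any simply connected Lie group acting transitively on $\D$. Let $\f z$ be the Lie algebra of the kernel of the action. Let $\f z_0$ be the set of elements of $\f z$ that vanish in every finite-dimensional unitary representation of $G$.

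\begin{proposition}
The ideal $\f z_0$ acts trivially on every unitarization. Moreover $\f g/\f z_0\simeq\f g/\f z\oplus\f z/\f z_0$, and $\f z/\f z_0$ is a compact Lie algebra.
\end{proposition}
\begin{proof}
Let $\f z_1$ be the ideal of elements of $\f z$ that act trivially on all unitarizations of all bundles. A finite-dimensional unitary representation is a unitarization by constant sections, so $\f z_1\subset\f z_0$. It suffices to prove the second assertion for $\f z_1$, since it implies $\f z_0\subset\f z_1$.

Taking a direct sum, choose a unitarization $\Hc$ on which the kernel of $\f z$ is exactly $\f z_1$. Replace $V$ by $\Phi(\Hc)$ with the quotient inner product. Then $\theta(\f k)$ consists of skew-Hermitian operators, and we may assume $\f z_1=0$.

An element $X\in\f z$ acts on sections through the holomorphic endomorphism $g\mapsto\theta(\Ad(g)^{-1}X)$ of $\V$. The trace of its $m$-th power is holomorphic with values in $i^m\R$, hence constant. So the spectrum of $\theta(\Ad(g)^{-1}X)$ does not depend on $g$. It follows that $\theta$ is injective on $\f z$, so $\f z$ is compact. It also follows that the connected group $G$ fixes the weights of the center $\f t$ of $\f z$ on $V$, so $\f t$ is central in $\f g$. The semisimple ideal $[\f z,\f z]$ is a direct factor of $\f g$. We may therefore assume $\f z=\f t$, and we must show that $\f t\cap[\f g,\f g]=0$.

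Apply Proposition \ref{decomp} to $\f g/\f t$, and grade $\f g$ by the real parts of the eigenvalues of a lift of $\sum\tilde A_k$. The positive part maps isomorphically onto $\f n$. The part of degree zero is a central extension of $\f s\oplus\f l$, so it equals $\f s\oplus\f l'$, where $\f l'$ is the preimage of $\f l$ in it. Thus $\f t\cap[\f g,\f g]\subset[\f l',\f l']$. The algebra $\f l'$ acts on $V$ by $\theta\circ e^{i\ad E}$. A central element of $\f l'$ lying in $[\f l',\f l']$ has trace zero on each of its generalized eigenspaces, so it acts nilpotently. An element of $\f t$ that acts nilpotently is zero.
\end{proof}

So every unitarization of $\V$ consists of sections of the subbundle whose fiber is the space of $\f z_0$-invariants in $V$. On this subbundle $G$ acts through a product $G_1\times K_0$, where $G_1$ acts on $\D$ with discrete kernel and $K_0$ acts trivially. Theorems \ref{mult} and \ref{main} hold for this product, with the same proofs, when $L$ is replaced by $L\times K_0$.

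\section{Applications to two domains}\label{applications}
\subsection{The future tube}
Let $\Uc$ be the space of Hermitian $2\times2$ matrices, let $\Omega$ be the cone of positive definite ones, and let $\D=\Uc+i\Omega$. Let $L=\{g\in GL(2,\C);\ \det g>0\}$ act by $z\mapsto gzg^*$, and put $G=L\ltimes\Uc$. Then $\f g$ is algebraic, the kernel of the action is $\{\pm1\}$, and $K=SU(2)$. We take for $H$ the lower triangular matrices with positive diagonal entries. For $m\geq1$ put
\[
\rho_m(g)=(\det g)^{-1}\Sym^m({}^tg^{-1}),\qquad\rho'_m(g)=\rho_m(\overline g).
\]
For even $m$, the corresponding bundles are equivariant under $G/\{\pm1\}$.

\begin{proposition}\label{helicity}
The bundles of rank $m+1$ given by $\rho_m$ and $\rho'_m$ have isomorphic $K$-irreducible fibers, and each has a unitarization, unique up to a scalar in the norm. The two unitarizations are equivalent under $B$ but not under $G$.
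\end{proposition}
\begin{proof}
Both fibers are the irreducible $SU(2)$-module of dimension $m+1$, so uniqueness follows from Proposition \ref{cone}. Take $\ve=\{2\}$, so that $\ell_\ve(u)=u_{22}$. Then
\[
L_\ve=\left\{g=\begin{pmatrix}a&b\\0&d\end{pmatrix};\ |d|=1,\ ad>0\right\},\qquad\delta_\ve(g)=(\det g)^{-2}.
\]
The orbit has dimension $3=\dim\f h_\ve$, so $\ve\in\mathcal E$. We have $q_2(\ve)=0$, and $A_2=\mathrm{diag}(0,1/2)$ has negative eigenvalues in both representations. Hence $V_\ve=V$. For $g\in L_\ve$,
\[
\rho_m(g)e_2^m=\delta_\ve(g)^{1/2}d^{-m}e_2^m,\qquad\rho'_m(g)e_2^m=\delta_\ve(g)^{1/2}d^{m}e_2^m .
\]
By Theorem \ref{mult}, the unitarizations are $\pi(\ve,1,d^{-m})$ and $\pi(\ve,1,d^m)$, which are inequivalent. On the other hand, $d=1$ on $H\cap L_\ve=\exp\R A_1$. By Lemma \ref{Lorbits}, both restrictions to $B$ are therefore induced from the same character of $B\cap G_\ve$.
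\end{proof}

These two representations are Wigner's massless representations of helicities $\pm m/2$, extended to the dilations.

\subsection{A five-dimensional non-symmetric domain}
Let $\D$ be the domain of complex symmetric $3\times3$ matrices $z$ with $z_{12}=0$ and $\Im z$ positive definite. Let $G$ be the universal covering group of the identity component of $\mathrm{Aut}_{hol}(\D)$. Line bundles over $\D$ are treated in \cite[Section 6]{Ar20}, using Geatti's description of the group. In our notation $I=\{3\}$, $\f l=\R A_3$, $\f s=\f{sl}(2,\R)\oplus\f{sl}(2,\R)$, and $\f n$ is the five-dimensional Heisenberg algebra. Each factor of $\f s$ acts on its own copy of $\R^2$ in $\W$.

The algebra $(\f s_-\oplus\f l_\C)\ltimes\W^-$ has a basis $A_3$, $Z_a$, $P_a$, $w_a$ $(a=1,2)$, with $Z_a\in(\f k_S)_\C$ and $P_a\in\f p^-$. We take the $w_a$ orthonormal and normalize $P_a$ by $[P_a,\overline{w_a}]=w_a$. The nonzero brackets are
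\[
[A_3,w_a]=\tfrac12w_a,\qquad[Z_a,w_a]=w_a,\qquad[Z_a,P_a]=2P_a .
\]
A bundle is given by seven operators on $V$ with these relations. For $\ve=\{3\}$, formula \eqref{Qdef} reads $Q_\ve(Z_a)=1/2$ and $Q_\ve(P_a)=w_a^2/2$.

The unitary highest weight representations of $S$ are the $\sigma_\nu$ with $\nu\in[0,\infty)^2$. The $\f s_-$-module $X_{\sigma_\nu}$ has one generator $y$. Its relations are $Z_ay=\nu_ay$, together with $P_ay=0$ when $\nu_a=0$. Theorem \ref{mult} therefore gives the following answer in every rank.

\begin{proposition}
The multiplicity space of $\pi(\{3\},\sigma_\nu,1)$ consists of the $v\in V$ such that
\[
\rho(Z_a)v=(\nu_a+\tfrac12)v,\qquad\rho(P_a)v=\tfrac12\rho(w_a)^2v\ \text{ if }\nu_a=0\qquad(a=1,2),
\]
and such that all vectors $\rho(w_1)^s\rho(w_2)^tv$ with $s,t\geq0$ lie in the sum of the generalized eigenspaces of $\rho(A_3)$ for eigenvalues with negative real part.

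Let $\tau_\zeta$ be the character of $L$ with $d\tau_\zeta(A_3)=i\zeta$, $\zeta\in\R$. The multiplicity space of $\pi(\emptyset,\sigma_\nu,\tau_\zeta)$ consists of the $v\in V$ such that, for $a=1,2$,
\[
\rho(w_a)v=0,\quad\rho(A_3)v=i\zeta v,\quad\rho(Z_a)v=\nu_av,\quad\rho(P_a)v=0\ \text{ if }\nu_a=0 .
\]
No other irreducible unitary representation occurs.
\end{proposition}

For a line bundle, the first case means $\Re\rho(A_3)<0$ and $\rho(Z_a)\geq1/2$, and the second means $\Re\rho(A_3)=0$ and $\rho(Z_a)\geq0$. For integral $\rho(Z_a)$, these are the two families found in \cite{Ar20}.

\end{document}
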